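\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,hyperref}
\setenumerate[1]{label={(\arabic*)}}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A compact connected distributive lattice\\ that is not an absolute retract}
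\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 1950s, Wallace conjectured that every compact connected metrizable topological lattice is an absolute retract, and Dyer and Shields confirmed this in finite dimensions.
We show that the conjecture is false, even for distributive lattices.
The same example answers a question of van Mill and van de Vel on continua with a continuous majority operation.
\end{abstract}

\section{Introduction}

A topological lattice is a Hausdorff space with continuous operations $\vee$ and $\wedge$ that satisfy the lattice axioms.
The basic example is the unit interval with the maximum and the minimum.
Taking products, one obtains cubes of all dimensions, including the Hilbert cube.
These spaces are \emph{absolute retracts}: they are retracts of every metric space that contains them as a closed subset.

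Algebraic operations often restrict the topology of the space on which they act, and for lattices the restrictions are severe.
If $\gamma$ is a path from the largest element of a lattice to the smallest one, then $(x,t)\mapsto x\wedge\gamma(t)$ is a contraction.
Every order interval can be contracted in the same way.
Wallace conjectured that much more is true, namely, that every compact connected metrizable topological lattice is an absolute retract (see~\cite{DS59}).

In 1959, Dyer and Shields~\cite{DS59} proved that such a lattice is contractible and locally contractible.
This gives the conjecture in finite dimensions.
By a theorem of Haver~\cite{Haver73}, it also gives the conjecture for countable unions of finite-dimensional compacta.
In general, however, local contractibility does not imply the extension property of retracts, as Borsuk~\cite{Borsuk48} had shown.

A different positive result replaces the assumption on dimension with an algebraic one.
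By the work of McWaters~\cite{McWaters69}, the conjecture holds if every point has arbitrarily small neighborhoods closed under $\vee$, or if the same is true for $\wedge$.
Lawson~\cite{Lawson70} constructed a compact connected distributive lattice with no non-constant continuous homomorphism to the interval.
His lattice consists of closed sets, and one of its operations is the union, so it still satisfies this assumption.
We prove that without additional assumptions the conjecture fails.

\begin{theorem*}[\ref{t:main}]
There is a compact connected metrizable distributive topological lattice $L$ whose identity map is not a uniform limit of maps that factor through finite-dimensional compacta.
In particular, $L$ is not an absolute neighborhood retract.
\end{theorem*}

The obstruction comes from dimension theory.
Dranishnikov~\cite{Dranishnikov88} showed that a cell-like image $Y$ of a finite-dimensional cube can be infinite-dimensional.
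Cauty~\cite{Cauty94} used such a map, together with the filtration of formal linear combinations by their number of terms, to construct a metric linear space that is not an absolute retract.
We borrow both of these ideas.
They show that the Dirac embedding of $Y$ cannot be approximated by finite-dimensional families of measures that have few clusters at each of a prescribed sequence of scales.

It remains to find a compact lattice that detects this obstruction.
The difficulty is that an element squeezed between two nearby simple elements must be close to them, however complicated it is.
Our lattice consists of pairs of families of subsets of $Y$, where each subset has few clusters and every set of the first family meets every set of the second one.
The families themselves may be large, and we do not try to choose a member of either one continuously.
Instead, we choose a random member of the first family and keep the points that it is likely to approach.
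The second family guarantees that such points exist, and a counting argument shows that they form few clusters.

The paper has two parts.
Sections~\ref{s:lifting} and~\ref{s:obstruction} are purely topological.
In Section~\ref{s:lifting}, we prove an approximate lifting property for measures with a bounded number of atoms.
In Section~\ref{s:obstruction}, we introduce clustered maps and establish the obstruction, Theorem~\ref{t:obstruction}.
The second part starts with Section~\ref{s:lattice}, where the lattice is defined.
In Section~\ref{s:refutation}, we turn maps into this lattice into clustered maps and deduce Theorem~\ref{t:main}.

We close the introduction with some related work.
A \emph{mixer} on a compact space $X$ is a continuous map $m\colon X^3\to X$ satisfying
\[
m(x,x,y)=m(x,y,x)=m(y,x,x)=x.
\]
Van Mill and van de Vel~\cite{vMvdV79} observed that every compact absolute retract has a mixer.
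They proved the converse for finite-dimensional metrizable continua and asked whether it holds for all metrizable continua.
Corollary~\ref{c:consequences} shows that it does not, even when the mixer is the median of a distributive lattice.
Sakai~\cite{Sakai84} related mixers to local equiconnectedness, and Kovalev~\cite{Kovalev} studied Lipschitz mixers and related operations.
Our example is contractible, so it does not decide whether every continuum with a mixer is contractible.

\section{Preliminaries and notation}\label{s:prelim}

A \emph{compactum} is a compact metrizable space, $\dim$ is the covering dimension, and maps are continuous unless stated otherwise.
We write $B(x,r)$ for the open ball of radius $r$ around $x$, and ANR for an absolute neighborhood retract.

We need two facts about dimension~\cite[Sections~1.6 and~1.10]{Engelking}.
If $\dim P\leq n$, then every open cover of the compactum $P$ has a finite open refinement whose nerve has dimension at most $n$.
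If a compact metric space $Y$ admits, for every $\eps>0$, a map with fibers of diameter at most $\eps$ into a compactum of dimension at most $n$, then $\dim Y\leq n$.

A closed subset $F$ of a cube is \emph{cell-like} if each of its neighborhoods $U$ contains a neighborhood of $F$ that is contractible in $U$.
This depends only on the topological type of $F$; see~\cite{Lacher77}.
A surjective map of compacta is cell-like if its fibers are.

\begin{theorem}[Dranishnikov, Edwards--Walsh]\label{t:dranishnikov}
There is a cell-like map from $[0,1]^7$ onto an infinite-dimensional compactum.
\end{theorem}

Indeed, Dranishnikov~\cite{Dranishnikov88} constructed an infinite-dimensional compactum of integral cohomological dimension at most three.
By the Edwards--Walsh theorem~\cite{Walsh81}, it is the image of a compactum of dimension at most three under a cell-like map.
One embeds the latter compactum into $[0,1]^7$ and collapses each fiber to a point.

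From now on, $J=[0,1]^7$, the map $q\colon J\to Y$ is as in Theorem~\ref{t:dranishnikov}, and $d$ is a fixed metric on $Y$.
Since $q$ is closed, it has the following property.
\begin{equation}\label{e:cell-like}
\parbox{0.82\textwidth}{Every neighborhood $U$ of a point $y\in Y$ contains an open neighborhood $V$ of $y$ such that $q^{-1}(V)$ is contractible in $q^{-1}(U)$.}
\end{equation}

For a compact metric space $X$, let $\cK(X)$ be the compactum of its non-empty closed subsets with the Hausdorff metric $d_H$.
The union is a continuous operation on $\cK(X)$.
Every map $F\colon X\times X'\to X''$ of compact metric spaces induces a continuous map $(A,A')\mapsto F(A\times A')$ on closed subsets.
The sets that meet a given open subset of $X$ form an open subset of $\cK(X)$.

Let $\cM(X)$ be the compactum of Borel probability measures on $X$ with the weak$^*$ topology.
We denote by $\cM_m(X)$ the closed subset of measures supported on at most $m$ points.
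On $\cM(Y)$ we use the Kantorovich metric
\[
\varrho(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu \colon f \text{ is $1$-Lipschitz on } Y\Big\}.
\]
Its balls are convex, and $\varrho(\delta_x,\delta_y)=d(x,y)$.
If $u,v$ are measurable maps from a space with a probability measure $\nu$ to $Y$, then
\begin{equation}\label{e:transport}
d(u,v)\leq r \text{ almost everywhere}\quad\Longrightarrow\quad \varrho(u_*\nu,v_*\nu)\leq r.
\end{equation}

\begin{lemma}\label{l:finite-dim}
The compactum $\cM_m(J)$ is finite-dimensional for every $m\geq1$.
\end{lemma}
\begin{proof}
Any function on a set of at most $2m$ points of $J$ is the restriction of a polynomial of degree less than $2m$.
Hence, two measures in $\cM_m(J)$ coincide if they have the same moments of degree less than $2m$.
These moments embed $\cM_m(J)$ into a Euclidean space.
\end{proof}

\section{Approximate lifting of finitely supported measures}\label{s:lifting}

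The push-forward $q_*$ maps $\cM_m(J)$ onto $\cM_m(Y)$.
The goal of this section is to lift, up to a small error, finite-dimensional families of measures that are close to $\cM_m(Y)$.
We fix $m\geq 1$ and write $f\colon \cM_m(J)\to\cM(Y)$ for the restriction of $q_*$.

\subsection{Local contractions}

We first check that $f$ inherits property~\eqref{e:cell-like} from $q$.

\begin{lemma}\label{l:local-contraction}
For every $\mu\in\cM_m(Y)$ and $\eps>0$, there is $\eta>0$ such that $f^{-1}(B(\mu,\eta))$ is contractible in $f^{-1}(B(\mu,\eps))$.
\end{lemma}
\begin{proof}
Let $y_1,\ldots,y_s$ be the atoms of $\mu$, so that $s\leq m$, and put $U_i=B(y_i,\eps/6)$.
By~\eqref{e:cell-like}, there are pairwise disjoint open neighborhoods $V_i\subset U_i$ of the points $y_i$ such that $q^{-1}(V_i)$ is contractible in $q^{-1}(U_i)$.
Let $V=\bigcup_i V_i$.
The contractions combine into a homotopy $H_\tau\colon q^{-1}(V)\to J$, $\tau\in[0,1]$.
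Here $H_0$ is the inclusion, $H_1$ sends $q^{-1}(V_i)$ to a single point $z_i$, and $d(qH_\tau(z),q(z))\leq\eps/3$ for all $z$ and $\tau$.

Choose a function $\varphi\colon Y\to[0,1]$ with $\supp\varphi\subset V$ and $\varphi(y_i)=1$ for all $i$.
The map $\Phi(\xi)=\varphi\xi/\int\varphi\,d\xi$ is defined and continuous near $\mu$ in $\cM(Y)$, and $\Phi(\mu)=\mu$.
Take $0<\eta\leq\eps/3$ such that $\Phi$ is defined on $B(\mu,\eta)$ and maps this ball into $B(\mu,\eps/3)$.
For $\nu\in f^{-1}(B(\mu,\eta))$, set
\[
\nu'=\frac{(\varphi\circ q)\,\nu}{\int\varphi\circ q\,d\nu}.
\]
The measure $\nu'$ depends continuously on $\nu$ and satisfies $f(\nu')=\Phi(f(\nu))$.
It is supported in the compact subset $q^{-1}(\supp\varphi)$ of $q^{-1}(V)$.

We contract in three steps.
First, move $\nu$ to $\nu'$ along the segment between them.
This creates no new atoms, and the image of the segment under $f$ lies in the convex set $B(\mu,\eps/3)$.
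Next, follow the path $\tau\mapsto(H_\tau)_*\nu'$ in $\cM_m(J)$.
By~\eqref{e:transport}, its image under $f$ lies in $B(\mu,2\eps/3)$.
The path ends in the set of probability measures $\sigma$ on $\{z_1,\ldots,z_s\}$ with $f(\sigma)\in B(\mu,\eps)$.
This set is a convex subset of $\cM_m(J)$, and the last step contracts it linearly to one of its points.
\end{proof}

\subsection{The lifting property}

The next proof is the usual induction over skeleta for cell-like maps; compare~\cite{Lacher77}.
We include it because we need the tolerance to depend only on the dimension of the domain, and because our maps need not take values in $\cM_m(Y)$.

\begin{proposition}\label{p:lifting}
For all $m,n\geq1$ and $\eps>0$, there is $\rho=\rho(m,n,\eps)>0$ with the following property.
Let $P$ be a compactum with $\dim P\leq n$, and let $g\colon P\to\cM(Y)$ satisfy $\dist(g(p),\cM_m(Y))\leq\rho$ for all $p\in P$.
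Then there is a map $\tilde g\colon P\to\cM_m(J)$ such that $\varrho(q_*\tilde g(p),g(p))\leq\eps$ for all $p\in P$.
\end{proposition}
\begin{proof}
Let $a>0$.
Apply Lemma~\ref{l:local-contraction} with $a/2$ in place of $\eps$ at every point of $\cM_m(Y)$, and take a Lebesgue number of the resulting cover.
This gives $0<\omega(a)\leq a$ such that every non-empty set $E\subset\cM_m(J)$ with $\diam f(E)\leq\omega(a)$ is contractible in a set $E'$ with $\diam f(E')\leq a$.
Define
\[
a_n=\eps/2,\qquad a_{j-1}=\omega(a_j)/2\quad(1\leq j\leq n),\qquad \rho=a_0/4.
\]

Given $g$, choose a finite cover $\{O_v\}$ of $P$ by non-empty open sets such that $\diam g(O_v)\leq\rho$ and the nerve $K$ has dimension at most $n$.
For every vertex $v$ of $K$, pick $p_v\in O_v$ and $\psi(v)\in\cM_m(J)$ with $\varrho(f\psi(v),g(p_v))\leq\rho$.
Then
\begin{equation}\label{e:vertices}
\varrho(f\psi(v),g(p))\leq2\rho\qquad\text{for all } p\in O_v.
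\end{equation}

We extend $\psi$ over $K$, one skeleton at a time, so that $\diam f\psi(\sigma)\leq a_j$ for every $j$-simplex $\sigma$.
If $\sigma$ is an edge, then~\eqref{e:vertices} gives $\diam f\psi(\partial\sigma)\leq4\rho\leq\omega(a_1)$.
If $j\geq2$, then any two facets of $\sigma$ intersect, so $\diam f\psi(\partial\sigma)\leq2a_{j-1}=\omega(a_j)$.
In both cases, the definition of $\omega$ provides the required extension over $\sigma$.

A partition of unity subordinate to $\{O_v\}$ defines a map $\pi\colon P\to K$ such that $\pi(p)$ lies in the simplex spanned by the vertices $v$ with $p\in O_v$.
Put $\tilde g=\psi\pi$.
By~\eqref{e:vertices}, we have $\varrho(f\tilde g(p),g(p))\leq a_n+2\rho\leq\eps$.
\end{proof}

\section{An obstruction to approximating Dirac measures}\label{s:obstruction}

\subsection{Clustered maps}

For $k\geq1$, put
\[
m_k=2^{3k+2},\qquad Z_k=\cM_{m_k}(J),\qquad n_k=\max\{k,\dim Z_k\}.
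\]
The numbers $n_k$ are finite by Lemma~\ref{l:finite-dim}.
Since $Y$ is infinite-dimensional, we can fix $0<\eps_0\leq1$ such that
\begin{equation}\label{e:width}
\text{every map } Y\to Z_1 \text{ has a fiber of diameter greater than } 4\eps_0.
\end{equation}
With the function $\rho$ from Proposition~\ref{p:lifting}, define recursively
\begin{equation}\label{e:scales}
\eps_k=\tfrac12\min\big\{\eps_{k-1},\ \rho(m_k,n_{k+1},\eps_{k-1}/2)\big\},\qquad k\geq1.
\end{equation}
The order of these choices matters: the scale $\eps_k$ is adapted to the dimension of the \emph{next} space $Z_{k+1}$.

\begin{definition}\label{d:clustered}
Let $N\geq1$.
A map $g\colon P\to\cM(Y)$ is \emph{$N$-clustered} if
\[
\dist\big(g(p),\cM_{m_k}(Y)\big)\leq\eps_k\qquad\text{for all } p\in P \text{ and } 1\leq k\leq N.
\]
\end{definition}

For example, the Dirac embedding $y\mapsto\delta_y$ is $N$-clustered for every $N$.

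\subsection{The obstruction}

We now show that a sufficiently clustered map on a finite-dimensional domain nearly factors through $Z_1$, however large the dimension of the domain is.

\begin{proposition}\label{p:descent}
Let $P$ be a compactum with $\dim P\leq N$, and let $g\colon P\to\cM(Y)$ be $N$-clustered.
Then there is a map $g_1\colon P\to Z_1$ such that $\varrho(q_*g_1(p),g(p))\leq\eps_0$ for all $p\in P$.
\end{proposition}
\begin{proof}
For $k=N,N-1,\ldots,1$, we construct maps $g_k\colon P\to Z_k$ with
\begin{equation}\label{e:descent}
\varrho(q_*g_k(p),g(p))\leq\eps_{k-1}\qquad\text{for all } p\in P.
\end{equation}
We have $\dim P\leq n_{N+1}$, and the values of $g$ are within $\eps_N$ of $\cM_{m_N}(Y)$.
Hence, Proposition~\ref{p:lifting} and~\eqref{e:scales} give $g_N$.

Suppose that $1\leq k<N$ and that $g_{k+1}$ is constructed.
The compactum $P'=g_{k+1}(P)$ lies in $Z_{k+1}$, so $\dim P'\leq n_{k+1}$.
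For $\nu=g_{k+1}(p)\in P'$, we have
\[
\dist\big(q_*\nu,\cM_{m_k}(Y)\big)\leq\varrho(q_*\nu,g(p))+\dist\big(g(p),\cM_{m_k}(Y)\big)\leq2\eps_k.
\]
By~\eqref{e:scales}, Proposition~\ref{p:lifting} applies to $q_*|_{P'}$.
It gives a map $\psi\colon P'\to Z_k$ with $\varrho(q_*\psi(\nu),q_*\nu)\leq\eps_{k-1}/2$ for all $\nu\in P'$.
The map $g_k=\psi g_{k+1}$ satisfies~\eqref{e:descent} because $\eps_{k-1}/2+\eps_k\leq\eps_{k-1}$.
\end{proof}

\begin{theorem}\label{t:obstruction}
Let $P$ be a compactum with $\dim P\leq N$, let $g\colon P\to\cM(Y)$ be $N$-clustered, and let $\alpha\colon Y\to P$ be any map.
Then $\varrho(g\alpha(y),\delta_y)>\eps_0$ for some $y\in Y$.
\end{theorem}
\begin{proof}
Assume the contrary and take $g_1$ from Proposition~\ref{p:descent}.
Then we have $\varrho(q_*g_1\alpha(y),\delta_y)\leq2\eps_0$ for all $y$.
If $g_1\alpha(y)=g_1\alpha(y')$, it follows that $d(y,y')=\varrho(\delta_y,\delta_{y'})\leq4\eps_0$.
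Thus, the map $g_1\alpha\colon Y\to Z_1$ violates~\eqref{e:width}.
\end{proof}

\section{Construction of the lattice}\label{s:lattice}

The construction has three steps.
The first two adapt the method of Lawson~\cite{Lawson70} to covering numbers: we build a compact semilattice from functions that change slowly under unions, and pass to its closed upper sets.
The third step couples two copies of the resulting lattice.

\subsection{A semilattice of thin sets}

Put $r_k=\eps_k/10$ for $k\geq 1$.
This sequence is decreasing, and $r_1\leq\eps_0/20<1$.
For $A\in\cK(Y)$ and $r>0$, let $\cov(A,r)$ be the least number of closed balls of radius $r$ in $Y$ that cover $A$.

\begin{definition}
A set $A\in\cK(Y)$ is \emph{thin} if $\cov(A,r_k)<2^k$ for all $k\geq1$.
\end{definition}

The case $k=1$ shows that a thin set has diameter at most $2r_1$.
Covering numbers are not continuous in $A$, so we average them.
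Set
\[
c_k(A)=\frac2{r_k}\int_{r_k/2}^{r_k}\cov(A,r)\,dr,\qquad
\kappa_k(A)=\min\Big\{1,\frac{\log_2c_k(A)}{k}\Big\},
\]
and let $\kappa(A)=\sup_{k\geq1}\kappa_k(A)\in[0,1]$.

\begin{lemma}\label{l:kappa}
The following statements hold.
\begin{enumerate}
\item Each $\kappa_k$ is continuous, is monotone under inclusion, and vanishes on singletons.\label{l:kappa:cont}
\item For all $A,A'\in\cK(Y)$, we have $\kappa_k(A\cup A')\leq\max\{\kappa_k(A),\kappa_k(A')\}+1/k$.\label{l:kappa:union}
\item If $\kappa(A)<1$, then $A$ is thin.\label{l:kappa:thin}
\end{enumerate}
\end{lemma}
\begin{proof}
The function $c_k$ is monotone, is at least $1$, and equals $1$ on singletons.
If $d_H(A,A')\leq\eta\leq r_k/4$, then $\cov(A,r)\leq\cov(A',r-\eta)$ for $r\geq r_k/2$.
Integration gives
\[
c_k(A)\leq c_k(A')+\frac{2\eta}{r_k}\cov(Y,r_k/4).
\]
By symmetry, $c_k$ is continuous, which proves~\ref{l:kappa:cont}.
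Statement~\ref{l:kappa:union} follows from $c_k(A\cup A')\leq c_k(A)+c_k(A')$.
Finally, if $\kappa(A)<1$, then $\cov(A,r_k)\leq c_k(A)<2^k$ for every $k$.
\end{proof}

Consider the set
\[
S=\{(t,A)\in[0,1]\times\cK(Y)\colon\kappa(A)\leq t\}
\]
with the metric $\max\{|t-t'|,d_H(A,A')\}$.
It is compact, since it is defined by the closed conditions $\kappa_k(A)\leq t$.
We order it by declaring $(t,A)\leq(t',A')$ if $t\leq t'$ and $A\subset A'$.

\begin{lemma}\label{l:semilattice}
Any two elements of $S$ have a least upper bound, given by
\[
(t,A)\vee(t',A')=\big(\max\{t,t',\kappa(A\cup A')\},\ A\cup A'\big).
\]
The operation $\vee\colon S\times S\to S$ is continuous.
\end{lemma}
\begin{proof}
The right-hand side belongs to $S$ and is an upper bound.
If $(s,E)\in S$ is another upper bound, then $E\supset A\cup A'$, and so $s\geq\kappa(E)\geq\kappa(A\cup A')$.
This proves the formula.

Only the continuity of the first coordinate $F=\max\{t,t',\kappa(A\cup A')\}$ needs an argument.
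The functions
\[
F_N=\max\{t,t',\kappa_1(A\cup A'),\ldots,\kappa_N(A\cup A')\}
\]
are continuous on $S\times S$.
For $k>N$, Lemma~\ref{l:kappa}\ref{l:kappa:union} gives $\kappa_k(A\cup A')\leq\max\{t,t'\}+1/N$.
Therefore, $F_N\leq F\leq F_N+1/N$, and $F$ is a uniform limit of continuous functions.
\end{proof}

\subsection{Closed upper sets}

A set $W\subset S$ is an \emph{upper set} if $w\in W$ and $w\leq w'\in S$ imply $w'\in W$.
One example is the top level $T=\{1\}\times\cK(Y)$.
Let $\cU\subset\cK(S)$ be the space of all closed upper sets that contain $T$.

\begin{lemma}\label{l:upper-sets}
The space $\cU$ is a compact distributive topological lattice under union and intersection.
\end{lemma}
\begin{proof}
The family $\cU$ is closed under finite unions and intersections, so it is a distributive lattice.
The union is continuous.
By Lemma~\ref{l:semilattice}, so is the operation $W\ast W'=\{w\vee w'\colon w\in W,\ w'\in W'\}$ on $\cK(S)$.
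A set $W\in\cK(S)$ belongs to $\cU$ exactly when $W\ast S=W$ and $W\cup T=W$.
Hence, $\cU$ is closed in $\cK(S)$.

If $W$ and $W'$ are upper sets, then $W\ast W'\subset W\cap W'$.
The reverse inclusion follows from $w=w\vee w$.
Thus, the intersection agrees with $\ast$ on $\cU$ and is continuous.
\end{proof}

For $W\in\cU$, we write
\[
\cA(W)=\{A\in\cK(Y)\colon(t,A)\in W\text{ for some }t<1\}.
\]
By Lemma~\ref{l:kappa}\ref{l:kappa:thin}, all members of $\cA(W)$ are thin.

\subsection{Linked pairs}

\begin{definition}\label{d:lattice}
A pair $(W,W')\in\cU\times\cU$ is \emph{linked} if $A\cap A'\neq\emptyset$ for all $A\in\cA(W)$ and $A'\in\cA(W')$.
We denote by $L$ the set of linked pairs, with the operations
\begin{align*}
(W,W')\vee(V,V')&=(W\cup V,\ W'\cap V'),\\
(W,W')\wedge(V,V')&=(W\cap V,\ W'\cup V').
\end{align*}
The metric $d_L$ on $L$ is the larger of the Hausdorff distances in the two coordinates.
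\end{definition}

These are the operations of the product of $\cU$ with its opposite lattice.
As an algebraic device, such lattices of pairs go back to Kalman~\cite{Kalman58}.

\begin{proposition}\label{p:lattice}
The space $L$ is a compact metrizable distributive topological lattice.
It is contractible and, in particular, connected.
\end{proposition}
\begin{proof}
We have $\cA(W\cup V)=\cA(W)\cup\cA(V)$ and $\cA(W'\cap V')\subset\cA(W')\cap\cA(V')$.
Hence, the join of two linked pairs is linked, and by symmetry so is their meet.
The operations are continuous and distributive by Lemma~\ref{l:upper-sets}.

To prove compactness, let $(W_n,W_n')$ be linked pairs converging to $(W,W')$ in $\cU\times\cU$.
Take $(t,A)\in W$ and $(t',A')\in W'$ with $t,t'<1$.
They are limits of elements $(t_n,A_n)\in W_n$ and $(t_n',A_n')\in W_n'$.
For large $n$, we have $t_n,t_n'<1$, and therefore $A_n\cap A_n'\neq\emptyset$.
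Since $Y$ is compact, $A\cap A'\neq\emptyset$.
Thus, $L$ is closed in $\cU\times\cU$.

For $W\in\cU$ and $s\in[0,1]$, put
\[
W_s=\{(\max\{t,s\},A)\colon(t,A)\in W\}=\{(t,A)\in W\colon t\geq s\}.
\]
The two sets agree because $W$ is an upper set.
The first description shows that $W_s$ depends continuously on $(W,s)$.
The second one shows that $W_s\in\cU$ and $W_s\subset W$, with $W_0=W$ and $W_1=T$.
Consequently, $((W,W'),s)\mapsto(W_s,W_s')$ contracts $L$ within itself to the point $(T,T)$.
\end{proof}

Finally, we map $Y$ into $L$.
For $y\in Y$, the pair $(0,\{y\})$ belongs to $S$ by Lemma~\ref{l:kappa}\ref{l:kappa:cont}.
The set
\[
U_y=\big(\{(0,\{y\})\}\ast S\big)\cup T=\{(t,A)\in S\colon y\in A\text{ or }t=1\}
\]
belongs to $\cU$ and depends continuously on $y$.
Every member of $\cA(U_y)$ contains $y$, so the pair $(U_y,U_y)$ is linked.
We obtain a map
\[
\iota\colon Y\to L,\qquad\iota(y)=(U_y,U_y).
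\]

\begin{remark}
The lattice $\cU$ alone cannot serve as a counterexample.
Its balls are closed under union, so the result of McWaters quoted in the introduction applies to it.
The condition that couples the two coordinates of $L$ is therefore essential.
\end{remark}

\section{Refutation of Wallace's conjecture}\label{s:refutation}

\subsection{From linked pairs to clustered maps}

The next proposition connects the lattice with Section~\ref{s:obstruction}.
It rests on the fact that if a small set meets every member of a family, then one of its points lies in a large proportion of the members.
The same intersection property is familiar from certificates of Boolean functions~\cite{BdW02}.
Here we need it at many scales simultaneously.

\begin{proposition}\label{p:extraction}
Let $P$ be a compactum, and let $p\mapsto(W_p,W_p')$ be a map from $P$ to $L$ such that $\cA(W_p)$ and $\cA(W_p')$ are non-empty for all $p$.
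Then, for every $N\geq1$, there is an $N$-clustered map $g\colon P\to\cM(Y)$ with the following property.
For all $p\in P$ and $A'\in\cA(W_p')$, the measure $g(p)$ is concentrated on $\{z\in Y\colon \dist(z,A')\leq7r_1\}$.
\end{proposition}
\begin{proof}
For a thin set $A_0$, let $O(A_0)$ be the set of $p\in P$ such that $d_H(A,A_0)<r_N$ for some $A\in\cA(W_p)$.
This condition says that $W_p$ meets a fixed open subset of $S$, so $O(A_0)$ is open.
These sets cover $P$, since $p\in O(A_0)$ for any $A_0\in\cA(W_p)$.
Choose a finite subcover $O(A_1),\ldots,O(A_s)$ and a partition of unity $\varphi_1,\ldots,\varphi_s$ subordinate to it.

Suppose that $\varphi_i(p)>0$ and $A'\in\cA(W_p')$.
Since the pair $(W_p,W_p')$ is linked, $A'$ meets a set at Hausdorff distance less than $r_N$ from $A_i$.
Hence,
\begin{equation}\label{e:meeting}
\text{there is a point } b_i\in A' \text{ with } \dist(b_i,A_i)<r_N.
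\end{equation}

For $1\leq k\leq N$, choose a function $\chi_k\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,3r_k]$ and to $0$ on $[4r_k,\infty)$.
Define continuous functions on $P\times Y$ by
\[
\theta_k(p,y)=\sum_{i=1}^s\varphi_i(p)\,\chi_k\big(\dist(y,A_i)\big).
\]
We establish two claims about them.

\medskip\noindent
\emph{Claim 1. For every $p\in P$, there is $y\in Y$ such that $\theta_k(p,y)\geq2^{-2k-1}$ for all $1\leq k\leq N$.}

Fix $A'\in\cA(W_p')$ and choose the points $b_i$ as in~\eqref{e:meeting}.
Let $\nu=\sum\varphi_i(p)\delta_{b_i}$, where the sum runs over the indices with $\varphi_i(p)>0$.
This is a probability measure on $A'$.
As $A'$ is thin, for each $k\leq N$ we can fix a cover of $A'$ by at most $2^k$ closed balls of radius $r_k$.
Call a ball of the $k$-th cover \emph{light} if its $\nu$-measure is less than $2^{-2k-1}$.
The union of the light balls of all $N$ covers has measure at most
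\[
\sum_{k=1}^N2^k\cdot2^{-2k-1}<\frac12.
\]
So, some point $y\in A'$ lies in no light ball.

For each $k\leq N$, this point belongs to a ball $D$ of the $k$-th cover, and $\nu(D)\geq2^{-2k-1}$.
If $b_i\in D$, then $\dist(y,A_i)\leq2r_k+r_N\leq3r_k$.
It follows that $\theta_k(p,y)\geq\nu(D)$, which proves the claim.

\medskip\noindent
\emph{Claim 2. For all $p\in P$ and $1\leq k\leq N$, the set}
\[
E_k(p)=\{y\in Y\colon\theta_k(p,y)\geq2^{-2k-2}\}
\]
\emph{is covered by at most $m_k$ closed balls of radius $10r_k$.}

Let $F$ be a maximal subset of $E_k(p)$ whose points are at mutual distances greater than $10r_k$.
It is finite, and the closed balls of radius $10r_k$ around its points cover $E_k(p)$.
Each $A_i$ is thin, so the set of points within distance $4r_k$ of $A_i$ is covered by at most $2^k$ closed balls of radius $5r_k$.
Each of these balls contains at most one point of $F$.
Therefore,
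\[
|F|\,2^{-2k-2}\leq\sum_{y\in F}\theta_k(p,y)=\sum_{i=1}^s\varphi_i(p)\sum_{y\in F}\chi_k\big(\dist(y,A_i)\big)\leq2^k.
\]
Thus, $|F|\leq2^{3k+2}=m_k$, as claimed.

\medskip
Now fix a measure $\lambda\in\cM(Y)$ with full support, and set
\[
h(p,y)=\max\Big\{0,\ \min_{1\leq k\leq N}\big(\theta_k(p,y)-2^{-2k-2}\big)\Big\},\qquad
g(p)=\frac{h(p,\cdot)\,\lambda}{\int h(p,y)\,d\lambda(y)}.
\]
The function $h$ is continuous, and the denominator is positive by Claim~1.
Hence, $g$ is a continuous map from $P$ to $\cM(Y)$.
For every $k\leq N$, the measure $g(p)$ is concentrated on $E_k(p)$.
Enumerate the balls from Claim~2, and send each point of $E_k(p)$ to the center of the first ball that contains it.
This Borel map pushes $g(p)$ to a measure in $\cM_{m_k}(Y)$.
By~\eqref{e:transport}, that measure is within $10r_k=\eps_k$ of $g(p)$.
So, $g$ is $N$-clustered.

Finally, let $A'\in\cA(W_p')$ and $z\in E_1(p)$.
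Since $\theta_1(p,z)>0$, there is an index $i$ with $\varphi_i(p)>0$ and $\dist(z,A_i)<4r_1$.
The set $A_i$ has diameter at most $2r_1$.
By~\eqref{e:meeting}, we get $\dist(z,A')\leq4r_1+2r_1+r_N\leq7r_1$.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{t:main}
There is a compact connected metrizable distributive topological lattice $L$ whose identity map is not a uniform limit of maps that factor through finite-dimensional compacta.
In particular, $L$ is not an absolute neighborhood retract.
\end{theorem}
\begin{proof}
Let $L$ be the lattice from Definition~\ref{d:lattice}.
It is compact, connected, metrizable, and distributive by Proposition~\ref{p:lattice}.

Suppose that there are a finite-dimensional compactum $P_0$ and maps $a\colon L\to P_0$ and $b\colon P_0\to L$ such that $d_L(ba(x),x)<r_1$ for all $x\in L$.
Put $\alpha=a\iota$ and $P=\alpha(Y)$, and fix $N\geq1$ with $\dim P\leq N$.
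For $p\in P$, write $b(p)=(W_p,W_p')$.

If $p=\alpha(y)$, then $W_p$ and $W_p'$ are at Hausdorff distance less than $r_1$ from $U_y$.
The set $U_y$ contains $(0,\{y\})$, and $r_1<1$.
Hence, each of the families $\cA(W_p)$ and $\cA(W_p')$ has a member contained in $B(y,r_1)$.
In particular, Proposition~\ref{p:extraction} applies to $b|_P$.
It gives an $N$-clustered map $g\colon P\to\cM(Y)$ such that $g\alpha(y)$ is concentrated on the closed ball of radius $8r_1$ around $y$.
By~\eqref{e:transport},
\[
\varrho(g\alpha(y),\delta_y)\leq8r_1\leq\eps_0\qquad\text{for all } y\in Y.
\]
This contradicts Theorem~\ref{t:obstruction} and proves the first assertion.

For the second one, embed $L$ into the Hilbert cube $[0,1]^{\N}$.
Let $\pi_n$ be the self-map of the cube that replaces all coordinates after the $n$-th by zero.
If $L$ were an ANR, there would be a retraction $R$ from a compact neighborhood of $L$ onto $L$.
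For large $n$, the maps $R\pi_n|_L$ would be defined, and they would converge uniformly to the identity.
They factor through the finite-dimensional compacta $\pi_n(L)$, which is impossible by the first assertion.
\end{proof}

Every absolute retract is an ANR, so Theorem~\ref{t:main} disproves Wallace's conjecture.
We end with two consequences.

\begin{corollary}\label{c:consequences}
The following statements hold.
\begin{enumerate}
\item There is a compact connected metrizable distributive topological lattice in which no non-empty open subset is an ANR.
\item There is a metrizable continuum that is not an absolute retract and has a symmetric mixer, which is the median of a distributive topological lattice.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, take $L^{\N}$ with coordinatewise operations.
Every non-empty open subset $O$ contains a copy of $L$ obtained by fixing all coordinates but one.
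This copy is a retract of $L^{\N}$, and hence of $O$.
A retract of an ANR is an ANR, so $O$ is not an ANR.

For the second statement, take $L$ with $m(x,y,z)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$.
\end{proof}

\end{document}
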